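\documentclass[10pt,onecolumn,amsmath,amssymb,aps,prl]{revtex4}
\usepackage{bm}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\ve}{\updownarrow}
\newcommand{\ho}{\leftrightarrow}

\begin{document}

\title{Equation of state and quantum scaling functions of one-dimensional
attractive $SU(w)$ Fermi gases at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the low-temperature equation of state and the quantum scaling
functions of one-dimensional (1D) attractive $SU(w)$ Fermi gases for every $w$,
interaction strength and choice of Zeeman fields. We keep all spin strings in
the thermodynamic Bethe ansatz equations and bound all errors. We prove that
every phase boundary is a quadratic band edge, so that $z=2$ and $\nu=1/2$ at
any coupling. A closed polylogarithm formula gives the thermal pressure with
relative error $O(\sqrt T)$, up to exponentially small terms, uniformly across
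liquid phases and critical regions. At each critical or multicritical point the
pressure has an expansion to all orders in $\sqrt T$, which may be
differentiated term by term. We obtain its exact $T^{3/2}$ and $T^2$
coefficients, which fix the opening and the bending of the quantum critical cone.
\end{abstract}

\maketitle

Ultracold atoms in narrow tubes have made it possible to measure the phase
diagram of attractive spin-$1/2$ fermions \cite{Liao}, to prepare liquids with
$SU(w)$ symmetry \cite{Pagano} and to resolve the critical cone of the Bose gas
\cite{BYang}. The $SU(w)$ Fermi gas is integrable \cite{BA}, and its
thermodynamics is described by infinitely many coupled thermodynamic Bethe
ansatz (TBA) equations \cite{TBA}.

Analytical studies of its quantum criticality have relied on strong attraction.
Guan and Ho treated $w=2$ \cite{GuanHo}. He \emph{et al.} treated $w=3$,
including multicritical points and the first correction to the amplitudes in
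the inverse coupling \cite{He}. Yu and Guan found the strong-coupling equation
of state (EOS), scaling functions and critical cone for all $w$ \cite{YuGuan}.
At general coupling, ground-state phase diagrams have been computed numerically
\cite{SZ}, and the low-energy excitations for $w=2$ were analyzed recently
\cite{Cui}. The closest results at arbitrary coupling concern other models.
Luo, Pu and Guan expressed the leading critical term of the repulsive Hubbard
chain through dressed quantities \cite{Luo}, and our $T^{3/2}$ term has the form
that they found. Kozlowski proved an all-order low-temperature expansion for the
single Yang--Yang equation in its liquid phase \cite{Kozlowski}. Uniqueness of
the Fermi points was proved there and, for the XXZ chain, in Ref.~\cite{DGK}.

In this Letter we remove the restriction to strong attraction and go to all
orders in the temperature. We first prove that the zero-temperature equations
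have exactly $2^w$ phases, arranged like the orthants of $\mathbb R^w$. We then
obtain our main results, the uniform EOS (\ref{EOS}) and the critical expansion
(\ref{main})--(\ref{P4}). They also hold when Zeeman levels are degenerate, in
which case some string terms are not exponentially small. We take the TBA
equations as the definition of the thermodynamics and make no further
approximation.

{\bf The model.} In units $\hbar=2m=k_B=1$ the Hamiltonian is
\begin{equation}
H=-\sum_{i=1}^N\partial_{x_i}^2+2c\sum_{i<j}\delta(x_i-x_j)
-\sum_{r=1}^w\mu_rN_r ,
\end{equation}
where $w\ge2$ and $c<0$ are arbitrary but fixed, and $N_r$ counts the atoms in
hyperfine state $r$. In terms of the fields of Ref.~\cite{YuGuan},
$\mu_r=\mu+H_r-H_{r-1}$ with $H_0=H_w=0$. We write
$\bm\mu=(\mu_1,\dots,\mu_w)$ and label the states so that
$\Delta_r=\mu_r-\mu_{r+1}\ge0$. Bound states of $r$ atoms form a band with bare
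energy
\begin{equation}
V_r(k)=rk^2-(\mu_1+\dots+\mu_r)-\tfrac1{12}r(r^2-1)c^2 .
\end{equation}

{\bf The TBA equations.} Let $L[\epsilon]=T\ln(1+e^{-\epsilon/T})$ and
$u_r=L[\epsilon_r]$. The equations of Ref.~\cite{TBA} can be written as
\begin{align}
\epsilon_r&=V_r+\sum_{q=1}^wK_{rq}*u_q-W_{r,1},\qquad
p=\sum_{r=1}^w\frac r{2\pi}\int u_r\,dk,\label{charge}\\
\eta_{r,l}&=l\Delta_r+a_l*u_r+W^\ve_{r,l}-W^\ho_{r,l},\label{spin}\\
W_{r,l}&=\sum_{m\ge1}S_{lm}*L[\eta_{r,m}].\label{W}
\end{align}
The spin strings have $1\le r<w$ and $l\ge1$. Arrays such as $W$ vanish for
$l=0$ and for $r=0,w$, and we abbreviate
$W^\ve_{r,l}=W_{r,l-1}+W_{r,l+1}$ and $W^\ho_{r,l}=W_{r-1,l}+W_{r+1,l}$.
The kernels are
\[
a_n(k)=\frac1{2\pi}\frac{n|c|}{(nc/2)^2+k^2},\qquad
K_{rq}=\sum_{j=1}^{\min(r,q)}a_{r+q-2j},\qquad
S_{lm}=\sum_{j=1}^{\min(l,m)}a_{l+m+1-2j},
\]
with $a_0=0$. A \emph{solution} consists of real continuous functions for which
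$u_r$ is integrable and $\sup_kW_{r,l}$ is finite and $o(l)$. The last
requirement enforces the usual condition $\eta_{r,l}/l\to\Delta_r$.

We use the standard kernel $s(k)=1/[2|c|\cosh(\pi k/c)]$ \cite{Takahashi}. With
$\lambda=e^{-|c\omega|/2}$, the Fourier transforms of $a_n$ $(n\ge1)$ and $s$
are $\lambda^n$ and $\lambda/(1+\lambda^2)$. In particular $\int s=1/2$ and
$\int k^2s=c^2/8$. We write $\langle f,g\rangle=\sum_r\int f_rg_r\,dk$ and
$a_+=\max(a,0)$. Finally, $\mathcal B$ is the Banach space of bounded analytic
functions on $|{\rm Im}\,k|<|c|/4$ that are real on the real axis.

\emph{A bound on the strings.} The identity
$S_{lm}=s*(S_{l-1,m}+S_{l+1,m})+s\,\delta_{lm}$ gives
$W=s*(W^\ve+L[\eta])$, or
\begin{equation}
W_{r,l}=s*T\ln\Big[e^{W^\ve_{r,l}/T}
+e^{(W^\ho_{r,l}-l\Delta_r-a_l*u_r)/T}\Big].\label{Tsys}
\end{equation}
This is an integral form of the T-system \cite{KNS}. It obeys a comparison
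principle. Let $W$ satisfy (\ref{Tsys}) with $\le$ and let $\tilde W$ satisfy it
with $\ge$, both being bounded in $k$ and $o(l)$. Then $W\le\tilde W$.
To see this, take $\delta>0$ and put
$d_{r,l}=\sup_k(W_{r,l}-\tilde W_{r,l})-\delta l$, so that
$d\le\frac12\max(d^\ve,d^\ho)$. If $d$ took a positive value, it would attain a
positive maximum. The inequality fails at a maximizer with the least $r+l$.
Hence $d\le0$, and we let $\delta\to0$. The same proof applies to the linear
recursion $W=s*(W^\ve+\text{source})$.

Let $\chi_{r,l}$ be the Schur function of $e^{\mu_1/T},\dots,e^{\mu_w/T}$ for the
rectangle with $r$ rows and $l$ columns, divided by its leading monomial. It is
a polynomial in the variables $y_j=e^{-\Delta_j/T}\le1$. It lies between $1$ and
the dimension of the representation, which grows as a power of $l$. It
satisfies the Q-system \cite{KNS}
\begin{equation}
\chi_{r,l}^2=\chi_{r,l-1}\chi_{r,l+1}+y_r^l\,\chi_{r-1,l}\chi_{r+1,l}.
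\label{Qsys}
\end{equation}
Since $u\ge0$, the array $T\ln\chi$ is a supersolution of (\ref{Tsys}). Every
monomial of $\chi_{r,1}$ other than $1$ contains $y_r$, and there are fewer than
$2^w$ of them. Thus
\begin{equation}
0\le W_{r,1}\le T\ln\chi_{r,1}\le2^w\,Te^{-\Delta_r/T}.\label{Wbound}
\end{equation}

\emph{Existence.} For bounded $u\ge0$, iteration of (\ref{Tsys}) from zero
increases to a solution $W[u]\le T\ln\chi$, which is unique by comparison.
Define $\eta$ by (\ref{spin}). The partial sums in (\ref{W}) are bounded
subsolutions of the linear recursion, so they stay below $W[u]$. Their limit
solves that recursion and therefore equals $W[u]$. Hence (\ref{Tsys}) is
equivalent to (\ref{spin}) and (\ref{W}).

The array $W[u]+\frac12r(w-r)\|u-u'\|_\infty$ is a supersolution for $u'$, so
$W[u]$ is Lipschitz in $u$. The map $u\mapsto L[V+K*u-W_{\cdot,1}[u]]$ is thus
continuous. It sends the convex set $0\le u_r\le L[V_r-T\ln\chi_{r,1}]$ to an
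equicontinuous, uniformly decaying subset. Schauder's theorem gives a solution.
This also works with $W$ set to zero, including at $T=0$, where
$L[\epsilon]=(-\epsilon)_+$.

\emph{Stability.} In Fourier space $1+K=BB^{\sf T}$, where $B$ is lower
triangular with $B_{rj}=\lambda^{r-j}$. The matrix $B^{-1}$ has $1$ on the
diagonal and $-\lambda$ just below it, so $\|B^{-1}\|\le2$ and
\begin{equation}
1+K\ge\tfrac14\quad\text{on }L^2.\label{pos}
\end{equation}
Moreover, $(1+K)^{-1}$ is tridiagonal, with diagonal
$(1+\lambda^2,\dots,1+\lambda^2,1)$ and off-diagonal entries $-\lambda$.

Let $\bar\epsilon,\bar u$ solve (\ref{charge}) with $W=0$, and put
$\delta u=u-\bar u$ and $\delta\epsilon=\epsilon-\bar\epsilon$. Since
$-1\le L'\le0$, we have $\delta u\,(\delta u+\delta\epsilon)\le0$ pointwise.
Also $\delta u+\delta\epsilon=(1+K)*\delta u-W_{\cdot,1}$. Therefore
\begin{equation}
\tfrac14\|u-\bar u\|_2^2\le\langle\delta u,W_{\cdot,1}\rangle
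\le\sum_{r<w}\|W_{r,1}\|_\infty\|u_r\|_1 .\label{stab}
\end{equation}
In particular, the equations with $W=0$ have only one solution.

{\bf Phase diagram.} Let $E_r(k)$ be that solution at $T=0$. It is defined for
every $\bm\mu\in\mathbb R^w$ and is even by uniqueness. For even, compactly
supported functions $0\le\theta_r\le1$, define the dressing of a vector $f$ by
\begin{equation}
f^\dr=f-K*(\theta f^\dr).
\end{equation}
By (\ref{pos}), $1+\sqrt\theta K\sqrt\theta\ge1/4$, so $f^\dr$ exists and is
unique. The difference $f^\dr-f$ decays at infinity, and its norm in
$\mathcal B$ is at most a constant times $\|\sqrt\theta f\|_2$.

\emph{Positivity.} Take $f_r=rg$ with $g=1$ or $g=k$. Write $Y=f^\dr$,
$Y^{\rm p}=\theta Y$ and $Y^{\rm h}=(1-\theta)Y$. Applying the tridiagonal
inverse to $Y^{\rm h}-f=-(1+K)*Y^{\rm p}$ gives
\begin{equation}
Y_r=s*(Y^{\rm h}_{r-1}+Y^{\rm h}_{r+1}+a_1*Y^{\rm p}_r)\quad(r<w),\qquad
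Y_w=g+a_1*Y^{\rm h}_{w-1}.\label{inv}
\end{equation}
Here $Y_0^{\rm h}=0$, and we used $s*g=g/2$ and $a_1*g=g$, the latter with a
symmetric cutoff. For $g=k$ all functions are odd and we work on $k>0$. A kernel
$a\in\{s,a_1\}$ then acts through $a(k-k')-a(k+k')$. This is positive, has
integral over $k>0$ at most $\int a$, and makes (\ref{inv}) absolutely
convergent.

Let $M$ be the positive linear operator on the right of (\ref{inv}). The
negative part $m=(-Y)_+$ has compact support and satisfies $m\le Mm$. Since
$\int s=1/2$ and $\int a_1=1$, the operator $M$ does not increase the norm
$\sum_{r<w}\int m_r+\frac12\int m_w$. Hence $m=Mm$. Each component of $Mm$ is
either zero or positive everywhere, so compact support forces $m=0$.

It follows that $Y_w\ge g$ and $Y_r\ge s*Y^{\rm h}_{r+1}$, where
$Y^{\rm h}_{r+1}$ is nonnegative, and positive for large $k$. For $g=k$ the
latter lower bound has slope $-2\int_0^\infty s'Y^{\rm h}_{r+1}\,dk>0$ at the
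origin. We have proved
\begin{equation}
(r)^\dr>0,\qquad (rk)^\dr>0\ \text{ for }k>0,\qquad
\partial_k(rk)^\dr\big|_{k=0}>0.\label{signs}
\end{equation}

Unless stated otherwise, $\theta_r$ is now the indicator of $\{E_r<0\}$. Then
$E=V^\dr$, and differentiating (\ref{charge}) gives $E'=(2rk)^\dr$. Thus
\emph{every $E_r$ increases strictly with $|k|$ and has $E_r''(0)>0$.} Each band
has a single Fermi sea $(-Q_r,Q_r)$, with $Q_r=0$ if it is empty. The density of
states $\rho=(r/2\pi)^\dr$ satisfies $0<\rho_r\le r/2\pi$. We define
\begin{equation}
A_r=-E_r(0),\quad b_r=\tfrac12E_r''(0),\quad Z_r=2\pi\rho_r(Q_r),\quad
v_r=\frac{E_r'(Q_r)}{Z_r},\quad n_r=\int\theta_r\rho_r\,dk .
\end{equation}

For two values of $\bm\mu$ we have $\delta E=(\delta V)^\dr$, dressed with the
difference quotient $\theta=-\delta u/\delta E\in[0,1]$. Hence $E-rk^2$ is
locally Lipschitz in $\bm\mu$ with values in $\mathcal B$. By (\ref{signs}),
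every $A_r$ increases strictly with $\mu$ at fixed fields, so a band that has
opened never closes again as $\mu$ grows.

\emph{A band with $\Delta_r=0$ is gapped.} A direct calculation gives
$V_r-s*(V_{r-1}+V_{r+1})=-\Delta_r/2$. The derivation of (\ref{inv}) therefore
yields
$E_r=-\Delta_r/2+s*(E^{\rm h}_{r-1}+E^{\rm h}_{r+1}+a_1*E^{\rm p}_r)$ for $r<w$.
If $A_r\ge0$, then $E_r^{\rm p}\ge-A_r$, and setting $k=0$ shows that
\begin{equation}
A_r\ge0\quad\Longrightarrow\quad\Delta_r>A_r .\label{gap}
\end{equation}

\emph{Arrangement of the phases.} Fix any $Q_1,\dots,Q_w\ge0$ and dress with the
corresponding intervals. On constant vectors $X$, the map
\begin{equation}
X\longmapsto\xi,\qquad\xi_r=X_r^\dr(Q_r),\label{xi}
\end{equation}
is invertible. Indeed, if $\xi=0$, differentiating the equation for $X^\dr$
produces no boundary terms. Then $(X^\dr)'=0^\dr=0$, so $X^\dr=0$ and $X=0$.

Given $\zeta\in\mathbb R^w$, put $Q_r=(\zeta_r)_+$. By this invertibility,
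exactly one $\bm\mu$ gives $V_r^\dr(Q_r)=(-\zeta_r)_+$ for all $r$, and it
depends continuously on $\zeta$. Boundary terms again vanish, so
$(V^\dr)'=(2rk)^\dr$. By (\ref{signs}), $V_r^\dr$ is negative exactly on
$(-Q_r,Q_r)$, and hence $V^\dr=E$. Conversely, $\bm\mu$ determines
$\zeta_r=Q_r-(-A_r)_+$. By invariance of domain, the continuous bijection
$\zeta\mapsto\bm\mu$ is a homeomorphism. \emph{The phases are thus the images of
the $2^w$ orthants.} All of them meet at $\zeta=0$, which lies in the physical
region because $\Delta_r=rc^2/2$ there.

{\bf Equation of state.} Let $E,\theta,\rho$ and the zero-temperature pressure
$p_0$ refer to a point $\bm\mu$. Write a solution at temperature $T$ and chemical
potentials $\bm\mu+T\bm x$ as $\epsilon=E+T\phi$, and put
$X_r=x_1+\dots+x_r$. With $\ell(y)=\ln(1+e^{-y})$, define
\[
h_r=\ell(E_r/T+\phi_r)\ \text{ where }E_r\ge0,\qquad
h_r=\ell(-E_r/T-\phi_r)\ \text{ where }E_r<0 .
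\]
Then $u=(-E)_++T(h-\theta\phi)$, and (\ref{charge}) becomes
$K*(h-\theta\phi)=\phi+X+W_{\cdot,1}/T$. Using $r/2\pi=\rho+K*(\theta\rho)$ and
the symmetry of $K$, we obtain the exact relations
\begin{align}
\phi&=\big(K*h-X-W_{\cdot,1}/T\big)^\dr,\label{phi}\\
p&=p_0+T\sum_rn_rX_r+T\langle\rho,h\rangle
+\langle\theta\rho,W_{\cdot,1}\rangle .\label{pex}
\end{align}
In the rest of this section $\bm x=0$. All estimates are uniform for $\bm\mu$ in
a compact subset of the region $\Delta_r\ge0$.

Let $h^0=\ell(|E|/T)$ and substitute $t={\rm sgn}(k)\sqrt{E_r(k)+A_r}$, with
$\rho_r\,dk=\sigma_r(t)\,dt$. By (\ref{signs}), continuity in $\bm\mu$ and
$E_r-rk^2\in\mathcal B$, the even function $\sigma_r$ is uniformly Lipschitz and
lies between two positive constants. Hence
\[
\big|\sigma_r(t)-\sigma_r\big(\sqrt{(A_r)_+}\big)\big|
\le C\,|t^2-(A_r)_+|^{1/2}.
\]
The mean of the right side with weight $\ell(|t^2-A_r|/T)$ is $O(\sqrt T)$.
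Indeed, by scaling it equals $\sqrt T$ times a continuous function of $A_r/T$
with finite limits at $\pm\infty$. With $f_j(\xi)=-{\rm Li}_j(-e^\xi)$ we have
$\int\ell(y^2-\xi)\,dy=\sqrt\pi f_{3/2}(\xi)$. It follows that
$T\langle\rho,h^0\rangle=[1+O(\sqrt T)]\,\Pi$, where
\begin{equation}
\Pi=\sum_{r=1}^w\alpha_r\Big[T^{3/2}f_{3/2}\Big(\frac{A_r}T\Big)
-\frac{4(A_r)_+^{3/2}}{3\sqrt\pi}\Big],\qquad
\alpha_r=\begin{cases}\sqrt{A_r/\pi}\,/v_r,&A_r>0,\\[2pt]
Z_r/(2\sqrt{\pi b_r}),&A_r\le0.\end{cases}\label{Pi}
\end{equation}
The same substitution shows that $\|h^0\|_1=O(\sqrt T)$.

First drop $W$. We have $|\partial_\phi h|\le h$ and
$\|(K*h)^\dr\|_{\mathcal B}\le C\|h\|_1$. For small $T$, Eq.~(\ref{phi}) is
therefore a contraction on the unit ball of $\mathcal B$, and its solution is
$O(\sqrt T)$. Thus $\bar\epsilon-E=O(T^{3/2})$ and $h=h^0[1+O(\sqrt T)]$.

Now restore the strings. By (\ref{Wbound}), $\epsilon_r\ge V_r-2^wT$, so
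$\|u_r\|_1$ is bounded. Then (\ref{stab}) and (\ref{charge}) give
$\|\epsilon-E\|_\infty=O(\sqrt T)$. By (\ref{gap}) and compactness there is a
$\delta>0$ such that, for each $r<w$, either $\Delta_r\ge4\delta$ or
$E_r(0)\ge4\delta$. In the first case $\|W_{r,1}\|_\infty=O(e^{-4\delta/T})$, and
in the second $\|u_r\|_1=O(e^{-2\delta/T})$. A second use of (\ref{stab}) gives
$\|u-\bar u\|_2=O(e^{-\delta/T})$. Outside a fixed interval the integrals of $u$
and $\bar u$ obey the same bound. Therefore \emph{every solution of the complete
TBA equations satisfies}
\begin{equation}
\boxed{\;p(T,\bm\mu)=p_0(\bm\mu)+\big[1+O(\sqrt T)\big]\,\Pi(T,\bm\mu)
+O(e^{-\delta/T}).\;}\label{EOS}
\end{equation}
A band with $A_r\gg T$ contributes the conformal term $\pi T^2/6v_r$ \cite{CFT},
while a band with $|A_r|\lesssim T$ contributes at order $T^{3/2}$.
Equation~(\ref{EOS}) covers the whole crossover between them.

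For later use, note that $|a_n(k+iy)|\le4a_n(k)$ for $|y|<|c|/4$. Thus
$\|W_{r,1}\|_{\mathcal B}=O(T)$ by (\ref{W}) and (\ref{Wbound}), and the
estimates above give
\begin{equation}
\|\epsilon-E\|_{\mathcal B}=O(T).\label{apriori}
\end{equation}

{\bf Quantum criticality.} Fix any point $\bm\mu_c$ with $\Delta_r\ge0$, and
evaluate all zero-temperature quantities there. Let
$\mathcal O=\{r:A_r>0\}$ be the occupied bands and $\mathcal C=\{r:A_r=0\}$ the
critical bands. Let $\mathcal D=\{r<w:\Delta_r=0\}$. By (\ref{gap}), the bands in
$\mathcal D$ are gapped. We set
\[
\tau=\sqrt T,\qquad\bm\mu=\bm\mu_c+T\bm x,
\]
where $\bm x$ is bounded and preserves the degeneracies, that is,
$x_r=x_{r+1}$ for $r\in\mathcal D$. The scaling variables $\xi_r$ are defined by
(\ref{xi}). By (\ref{apriori}) and the Lipschitz dependence of $E$ on $\bm\mu$,
every solution has $\phi$ in a fixed ball of $\mathcal B$.

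We call a function of $(\tau,\bm x,\phi)$ \emph{smooth} if it is $C^\infty$ up to
$\tau=0$, with derivatives bounded on bounded sets. It is \emph{flat} if, in
addition, it and all its derivatives are $O(\tau^n)$ for every $n$. We show that
the right side of (\ref{phi}) is smooth.

\emph{Thermal integrals.} Consider $\int gh_r\,dk$, where $g$ and all its
derivatives are bounded. We allow $g$ to take values in $\mathcal B$, which
covers $K*h$. Split the integral with a smooth partition of unity. Away from the
zeros of $E_r$ the contribution is flat. Near a Fermi point substitute
$E_r(k)=\tau^2y$, and near a critical band edge substitute $t(k)=\tau y$. These
substitutions are regular by (\ref{signs}), and $k$ becomes a smooth function of
$\tau^2y$ or $\tau y$. Cauchy's estimate bounds the $k$ derivatives of $\phi$.
Each derivative of the new integrand is therefore bounded by a polynomial in $y$
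times $e^{-|y|}$, and the integral is smooth. Its leading terms are
\begin{align}
\int gh_r\,dk&=\tau\,g(0)\sqrt{\pi/b_r}\,f_{3/2}(-\phi_r(0))+O(\tau^3),
&&r\in\mathcal C,\label{IC}\\
\int gh_r\,dk&=\tau^2\sum_\pm\frac{g(\pm Q_r)}{E_r'(Q_r)}
\Big[\frac{\pi^2}6+\frac{\phi_r(\pm Q_r)^2}2\Big]+O(\tau^4),
&&r\in\mathcal O.\label{IO}
\end{align}
In (\ref{IC}) the term of order $\tau^2$ is odd in $y$ and integrates to zero.
In (\ref{IO}) we used
$\int_0^\infty[\ell(y+\phi)+\ell(y-\phi)]dy=\pi^2/6+\phi^2/2$.

\emph{Strings.} Let $\chi^0$ be $\chi$ evaluated at $y_j=1$ for
$j\in\mathcal D$ and $y_j=0$ otherwise. Put $W=T(\ln\chi^0+\psi)$ and
\[
m_{r,l}=\frac{\chi^0_{r-1,l}\chi^0_{r+1,l}}{(\chi^0_{r,l})^2}\,
e^{-(l\Delta_r+a_l*u_r)/T},\qquad u=L[E+T\phi].
\]
Let $\beta_{r,l}$ be the ratio of characters in this formula if
$r\in\mathcal D$, and zero otherwise. By (\ref{Qsys}), $0\le\beta<1$, and
(\ref{Tsys}) becomes
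\begin{equation}
\psi=P\psi+s*\mathcal N,\qquad
P\psi=s*\big[(1-\beta)\psi^\ve+\beta\psi^\ho\big],\qquad
\mathcal N=\ln(1-\beta+me^d)-\beta d,
\end{equation}
with $d=\psi^\ho-\psi^\ve$. The bounded array $\Phi_{r,l}=r(w-r)+l/(l+1)$
satisfies
\[
\Phi-P\Phi\ge\Omega,\qquad
\Omega_{r,l}=\beta_{r,l}+\frac{1-\beta_{r,l}}{l(l+1)(l+2)} .
\]
Since $P$ is positive, $\sum_{j\ge0}P^j\Omega\le\Phi$.

The quantity $\tilde m=(m-\beta)/\Omega$ is flat, uniformly in $k$ and $l$. For
$r\in\mathcal D$ this holds because $\beta\le\Omega$ and the band is gapped, so
that $u_r/T$ is flat. For $r\notin\mathcal D$ we have $u_r\ge0$, and the factor
$e^{-l\Delta_r/T}$ dominates the powers of $l/\tau$ that come from $\chi^0$,
$\Omega$ and differentiation.

Because $\beta\le\Omega\le1$, the ratio $\mathcal N/\Omega$ is analytic in
$(d,\tilde m)$ near zero, with bounds independent of $l$. It is
$O(d^2+|\tilde m|)$. Consequently $\psi\mapsto\sum_jP^j(s*\mathcal N)$ is a
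contraction on a small ball in the supremum norm, and its fixed point is flat.
By comparison, this fixed point gives $W[u]$. Each $\psi_{r,1}$ is the
convolution of $s$ with a flat function, so it is also flat in $\mathcal B$. Thus
\begin{equation}
W_{r,1}/T=\ln\chi^0_{r,1}+\text{flat},\qquad
\chi^0_{r,1}=1\ \text{ for }r\notin\mathcal D .\label{Wflat}
\end{equation}
Apart from flat terms, the strings only supply degeneracy factors to gapped
bands.

\emph{The expansion.} By (\ref{IC}), (\ref{IO}) and (\ref{Wflat}),
Eq.~(\ref{phi}) has the form
$\phi=-X^\dr-\ln\chi^0_{\cdot,1}+\tau\mathcal R(\tau,\bm x,\phi)$ with
$\mathcal R$ smooth. For small $\tau$ this is a contraction on a ball containing
all solutions. The TBA solution is therefore unique, and $\phi$ is smooth in
$(\tau,\bm x)$. For $r\in\mathcal O$ we have $\phi_r(\pm Q_r)=-\xi_r+O(\tau)$.
For $r\in\mathcal C$, one iteration gives
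\begin{equation}
\phi_r(0)=-\xi_r+\tau\sum_{q\in\mathcal C}D_{rq}\alpha_qf_{3/2}(\xi_q)
+O(\tau^2),\qquad
D_{rq}=\frac{2\pi}{Z_q}\,(K_{\cdot q})^\dr_r(0),\label{D}
\end{equation}
where $K_{\cdot q}$ is the $q$th column of $K$. We insert these values into
(\ref{pex}), whose last term is flat, and use (\ref{IC}) and (\ref{IO}) with
$g=\rho_r$. This proves that \emph{the pressure is a smooth function of
$\sqrt T$ and $\bm x$ down to $T=0$, and that for every $J\ge3$}
\begin{equation}
\boxed{\;p=p_0+T\sum_rn_rX_r+\sum_{j=3}^JT^{j/2}\mathcal P_j(\bm x)
+O(T^{(J+1)/2}),\;}\label{main}
\end{equation}
\emph{with}
\begin{align}
\mathcal P_3&=\sum_{r\in\mathcal C}\alpha_rf_{3/2}(\xi_r),\label{P3}\\
\mathcal P_4&=\sum_{r\in\mathcal O}\frac1{\pi v_r}
\Big(\frac{\pi^2}6+\frac{\xi_r^2}2\Big)
-\sum_{r,q\in\mathcal C}\alpha_rf_{1/2}(\xi_r)\,D_{rq}\,\alpha_qf_{3/2}(\xi_q).
\label{P4}
\end{align}
The remainder is $\tau^{J+1}$ times a smooth function. Hence (\ref{main}) may be
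differentiated any number of times in $T$ and in the allowed directions of
$\bm\mu$, at the cost of one power of $T$ per derivative.

At higher orders the Taylor expansion of a band edge produces the moments
$\int y^{2m}\partial_\xi^i\ell(y^2-\xi)\,dy=\Gamma(m+\frac12)f_{m+3/2-i}(\xi)$.
That of a Fermi point produces the Sommerfeld polynomials in $\phi_r(\pm Q_r)$.
By induction, every $\mathcal P_j$ is a polynomial in $\bm x$ and in half-integer
polylogarithms of the critical variables $\xi_r$. No power of $\ln T$ occurs.

Comparing $T^{3/2}\mathcal P_3$ with
$T^{1+1/z}\mathcal G[(\mu-\mu_c)/T^{1/\nu z}]$ gives $z=2$ and $\nu=1/2$ on every
boundary. At a multicritical point the critical bands add at leading order, and
their variables $\xi_r$ are linearly independent functions of $\bm\mu$ by
(\ref{xi}). They first interact at order $T^2$, through $D_{rq}$, which includes
the interaction mediated by the filled seas.

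\emph{Scaling functions and the critical cone.} Suppose that a single band $r$
is critical and that $\mu$ is varied at fixed fields. Then
$\xi_q=Z_q(\mu-\mu_c)/T$ for all $q$. Write $\xi=\xi_r$, $F=f_{1/2}f_{3/2}$ and
$n_0=\sum_qqn_q$. As in Ref.~\cite{YuGuan}, let $n=\partial_\mu p$,
$\kappa=\partial_\mu^2p$ and $c_V=T\partial_T^2p$ at fixed $\bm\mu$.
Differentiating (\ref{main}) gives
\begin{align}
n&=n_0+\alpha_rZ_r\sqrt T\,f_{1/2}(\xi)+\kappa_0(\mu-\mu_c)
-\alpha_r^2D_{rr}Z_rTF'(\xi)+O(T^{3/2}),\\
\kappa&=\frac{\alpha_rZ_r^2}{\sqrt T}f_{-1/2}(\xi)+\kappa_0
-\alpha_r^2D_{rr}Z_r^2F''(\xi)+O(\sqrt T),\\
\frac{c_V}T&=\frac{\alpha_r}{\sqrt T}\mathcal H(\xi)+\gamma_0
-\alpha_r^2D_{rr}\,(2F-2\xi F'+\xi^2F'')+O(\sqrt T),\label{cv}
\end{align}
where
\[
\kappa_0=\sum_{q\in\mathcal O}\frac{Z_q^2}{\pi v_q},\qquad
\gamma_0=\sum_{q\in\mathcal O}\frac\pi{3v_q},\qquad
\mathcal H=\tfrac34f_{3/2}-\xi f_{1/2}+\xi^2f_{-1/2}.
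\]
The terms containing $D_{rr}$ depend on $\xi$ and have the same order in $T$ as
the backgrounds $\kappa_0$ and $\gamma_0$. A scaling form with a constant
background is therefore incomplete at that order.

Let $\xi_*$ be a maximum of $\mathcal H$ with $\mathcal H''(\xi_*)\ne0$. The
implicit function theorem applied to (\ref{cv}) gives a peak of the specific heat,
at fixed $T$, at
\begin{equation}
\mu_*-\mu_c=\frac T{Z_r}\left[\xi_*+\alpha_rD_{rr}
\frac{\xi_*^2F'''(\xi_*)}{\mathcal H''(\xi_*)}\sqrt T+O(T)\right].\label{cone}
\end{equation}
For the two maxima of the fixed function $\mathcal H$ we rely on the numerical
values of Ref.~\cite{YuGuan}, $\xi_*\approx-1/0.639844$ and $1/0.276201$. The
bare charge $r$ in the cone found there is replaced by $Z_r$, and the edges bend
at order $T^{3/2}$. Since $\rho>0$ and $K_{rq}>0$ for $q\ne r$, we have
$0<Z_r<r$ at every transition that occurs at nonzero density.

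\emph{Explicit cases.} On the vacuum boundary $Z_r=b_r=r$,
$\alpha_r=\sqrt r/(2\sqrt\pi)$ and $D_{rq}=2\pi K_{rq}(0)/q$. These are the
constants of Ref.~\cite{YuGuan}. To first order in $n/|c|$ we have $b_r=r$ and
$Z_r=r-2\pi\sum_qK_{rq}(0)n_q$. For $w=3$ and $r=2$ the compressibility amplitude
then acquires the factor $1-(6n_1+8n_3)/|c|$, in agreement with Ref.~\cite{He}.

If only unpaired atoms are present, the dressing is explicit because $K_{11}=0$.
We have $E_r=V_r+a_{r-1}*(Q_1^2-k^2)_+$ and
$(K_{\cdot r})_r^\dr(0)=K_{rr}(0)-\int_{-Q_1}^{Q_1}a_{r-1}^2\,dk$ for $r\ge2$.
With $y=2Q_1/[(r-1)|c|]$ this gives, at any coupling,
\begin{align}
Z_r&=r-\frac2\pi\arctan y,\qquad b_r=Z_r+\frac{2y}{\pi(1+y^2)},\nonumber\\
D_{rr}&=\frac2{Z_r|c|}\left[\sum_{j=1}^{r-1}\frac1j
-\frac2{\pi(r-1)}\Big(\arctan y+\frac y{1+y^2}\Big)\right].
\end{align}
For $r=2$ the ratio $Z_2^2/b_2$ is McGuire's effective mass of an attractive
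impurity \cite{McGuire}. As $c\to0$ at fixed $Q_1$, we find $Z_2,b_2\to1$ and
$D_{22}\to0$, as required for free minority atoms.

If only the singlet band $w$ is occupied, Fourier transformation of (\ref{inv})
gives, for $r<w$,
\[
\rho_r(0)=\frac1{w|c|}\int_{|k|>Q_w}
\frac{\sin(\pi r/w)\,\rho_w(k)\,dk}{\cosh(2\pi k/wc)+\cos(\pi r/w)} .
\]
Since $1\le2\pi\rho_w\le w$, integration yields
\begin{equation}
I_r\le Z_r\le wI_r,\qquad
I_r=\frac2\pi\arctan\frac{\sin(\pi r/w)}{e^{2\pi Q_w/(w|c|)}+\cos(\pi r/w)} .
\end{equation}
At weak coupling, $Q_w\gg|c|$, the slopes $T/|\mu_*-\mu_c|$ of the cone are thus
exponentially smaller than their strong-coupling values.

In summary, we have derived the arrangement of the phases, a uniform EOS and an
all-order critical expansion from the complete TBA equations of the attractive
$SU(w)$ Fermi gas, at arbitrary coupling. The exponents and the leading scaling
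functions are those of free fermions. Their amplitudes, their corrections and the
shape of the cone are fixed by linear integral equations at zero temperature.
The expansions are asymptotic at fixed $c$, and the error constants are not
claimed to be uniform as $c\to0$. Equation~(\ref{cone}) offers a way to measure
the dressed charge $Z_r$ and the effective interaction $D_{rr}$ of the bound
states from the peaks of the specific heat.

\end{document}
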